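\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bU}{\mathbf U}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Fusion products, toroidal algebras and Hilbert schemes]{Fusion products, toroidal algebras\\ and Hilbert schemes}
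\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kus and Littelmann identifies the graded space of the $t^N$--filtration on certain Demazure modules with a bi--graded fusion product of $N$ Demazure modules. We relate such isomorphisms to the local freeness of sheaves on Hilbert schemes of points. For $\fsl_2$ we determine exactly when they exist, for all weights and levels. The answer contains new families, and it shows that the theorem needs a correction. In higher rank the isomorphism can fail even for equal factors. Outside the types $A_1$, $B_2$ and $G_2$ it fails whenever $N$, the weight and the level are large enough. It also fails at level one for $\fsl_n$ with $n$ large. For equal factors we give an exact numerical criterion in every type.
\end{abstract}
\maketitle

\section{Introduction}

To a complex simple Lie algebra $\g$ with highest root $\theta$ one attaches the current algebra $\g[t]=\g\otimes\C[t]$ and the toroidal current algebra $\g[t,u]=\g\otimes\C[t,u]$. The $\g$--stable Demazure modules $\D(\ell,\mu)$ of level $\ell$ produce bi--graded $\g[t,u]$--modules in two ways. One can filter a single Demazure module by the powers of $\g\otimes t^N\C[t]$ and let $u$ play the role of $t^N$ on the graded space. Alternatively, one can take $N$ Demazure modules $\D^u(\ell,\mu_a)$ for $\g[u]$ and form their Feigin--Loktev fusion product \cite{FL99} in the variable $t$. This paper is about the possible isomorphism
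\begin{equation}\label{iso}
\gr_{t^N}\D(\ell,\mu_1+\dots+\mu_N)\cong \D^u(\ell,\mu_1)*\dots*\D^u(\ell,\mu_N).
\end{equation}

The $t^N$--filtration is due to E.~Feigin \cite{F08}, who stated \eqref{iso} in particular for $\ell=1$ and $\mu_a=\theta$. Kus and Littelmann \cite{KL} reported a gap in his argument. Their main theorem asserts \eqref{iso} for
\begin{equation}\label{KL}
\mu_1=\dots=\mu_{N-1}=\ell\lambda,\qquad \mu_N=\ell\lambda+\lambda^0,\qquad \lambda^0(\theta^\vee)\le\ell.
\end{equation}
Here $\lambda$ lies in the set $L^+$ of dominant co--weights, $\lambda^0$ is dominant, and $\g$ is classical or $G_2$ if $\lambda^0\neq0$. The part of $u$--degree zero leads to truncated Weyl modules, which were studied further in \cite{FMM}. For $\fsl_n$, level one and multiples of $\omega_1$, Khoroshkin and Makedonskyi \cite{KM} recently identified the right hand side of \eqref{iso} with the Schur--Weyl dual of a Garsia--Haiman module, using Haiman's $n!$ theorem \cite{H01}.

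For which weights does \eqref{iso} hold? Is there always a decomposition of a given highest weight for which it holds? Our first result answers both questions for $\fsl_2$, whose weights we identify with integers.

\begin{thm}
Let $\g=\fsl_2$, $\ell\ge1$, $N\ge2$ and $m\ge0$. The module $\gr_{t^N}\D(\ell,m)$ is isomorphic to a fusion product $\D^u(\ell,m_1)*\dots*\D^u(\ell,m_N)$ if and only if
$$\ell=1,\qquad\text{or}\qquad m\le\ell N,\qquad\text{or}\qquad m\equiv 0,\pm1\pmod{\ell N}.$$
In these cases the $m_a$ can be chosen so that the isomorphism holds for all fusion parameters. If $m\ge \ell N$, the $m_a$ necessarily differ by at most one.
\end{thm}

The decompositions for $m\equiv-1$, and most of those at level one, are not of the form \eqref{KL}. At level one we obtain the same result for $\fsl_n$ and all weights $m\omega_1$ (Corollary~\ref{s35}).

The theorem also excludes some of the cases \eqref{KL}. Take $\ell=N=2$, $\lambda=1$ and $\lambda^0=2$. In $u$--degree zero the left hand side of \eqref{iso} maps onto $V(3)*V(3)$, of dimension $16$. The right hand side is $V(2)*V(4)$ in this degree, of dimension $15$. \emph{So the main theorem of \cite{KL} is false as stated.} Its proof checks the initial forms of the defining relations of the Demazure module, but these need not generate the associated graded ideal. We make no use of that theorem.

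The main remaining case is $\lambda^0=0$. Our second result reduces it, in every type, to the equality of two integers.

\begin{thm}
Let $\lambda\in L^+$ and $D=\D(\ell,\ell\lambda)=\bigoplus_jD[j]$. The $t^N$--filtration $(T_j)$ of $\D(\ell,\ell N\lambda)$ satisfies
\begin{equation}\label{ineq}
\sum_{j\ge1}\dim T_j\le N(\dim D)^{N-1}\sum_{j\ge1} j\dim D[j].
\end{equation}
In case of equality, \eqref{iso} with all $\mu_a=\ell\lambda$ holds for all fusion parameters. Otherwise it holds for none.
\end{thm}

One would like equality to hold always. Our third result shows that in higher rank it usually does not.

\begin{thm}
For every $N\ge19$ there is an integer $\ell_0$ such that \eqref{iso} with all $\mu_a=\ell\lambda$ fails in the following cases:
\begin{enumerate}
\item $\ell\ge\ell_0$ and $\lambda\in L^+$ satisfies $\lambda(\alpha^\vee)\ge19d_\alpha$ for a simple root $\alpha$ lying on a single edge of the Dynkin diagram;
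\item $\g=\fsl_n$, $\ell=1$ and $\lambda=k\omega_i$, where $k\ge19$, $i\ge\ell_0$ and $n\ge19Ni$.
\end{enumerate}
\end{thm}

Here $d_\alpha=(\theta,\theta)/(\alpha,\alpha)$. For simply--laced $\g\ne\fsl_2$ and $\ell\ge\ell_0$, part (1) covers all but finitely many $\lambda$. Thus the statement of \cite{KL} for $\lambda^0=0$ is true for $\fsl_2$, and it is false for $\fsl_3$ and in every rank at least three. We do not decide it for $B_2$ and $G_2$, and our bound $\ell_0$ is not effective.

The common idea of the proofs is that both sides of \eqref{iso} are limits of Demazure modules living on the plane curves $\prod_a(t-z_a)=\epsilon u$, as these degenerate to $t^N=0$. On a smooth curve such families are the global Demazure modules of \cite{DFF}. On singular curves they need not be flat, and we decide their flatness by means of Quot schemes.

Section~\ref{sec2} collects notation and known results. In Section~\ref{sec3} we construct the families and prove the numerical criterion. Section~\ref{sec4} treats $\fsl_2$, and Section~\ref{sec5} treats higher rank.

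\section{Preliminaries}\label{sec2}

\subsection{}\label{s21}
Fix a triangular decomposition $\g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$, with positive roots $R^+$, root vectors $x_{\pm\beta}$, fundamental weights $\omega_i$ and dominant weights $P^+$. Put $d_\beta=(\theta,\theta)/(\beta,\beta)$. Then $L^+$ consists of the $\lambda\in P^+$ with $\lambda(\beta^\vee)\in d_\beta\Z$ for all $\beta\in R^+$. We write $V(\mu)$ for the simple $\g$--module of highest weight $\mu$. The enveloping algebra $\bU$ of $\g[t,u]$ is bi--graded by $\deg t=(1,0)$ and $\deg u=(0,1)$.

\subsection{}\label{s22}
The module $\D(\ell,\mu)$ is generated over $\g[t]$ by an extremal vector of $\mathfrak h$--weight $\mu\in P^+$ in an integrable highest weight module of level $\ell$. Write $\mu(\beta^\vee)=(p_\beta-1)d_\beta\ell+m_\beta$ with $0<m_\beta\le d_\beta\ell$. The following presentation is due to Chari and Venkatesh \cite{CV}.

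\begin{prop}
The module $\D(\ell,\mu)$ is generated by a vector $v$ with the defining relations
\begin{gather*}
\mathfrak n^+[t]v=0,\qquad (h\otimes t^s)v=\delta_{s,0}\mu(h)v,\qquad x_{-\beta}^{\mu(\beta^\vee)+1}v=0,\\
(x_{-\beta}\otimes t^{p_\beta})v=0,\qquad (x_{-\beta}\otimes t^{p_\beta-1})^{m_\beta+1}v=0\quad\text{if } m_\beta<d_\beta\ell.
\end{gather*}
\end{prop}

In a finite--dimensional module the third relation follows from the first two. We shall apply the proposition as follows. Let $A$ be a product of algebras $\C[\tau_a]/(\tau_a^{c_a})$, and let $M$ be a $\g\otimes A$--module generated by $v$. If $v$ satisfies the relations of $\D(\ell,\mu_a)$ for the $a$--th factor, for every $a$, then $M$ is a quotient of $\bigotimes_a\D(\ell,\mu_a)$.

By \cite{FoL} we have
\begin{equation}\label{dim}
\dim\D(\ell,\ell\lambda+\ell\lambda')=\dim\D(\ell,\ell\lambda)\cdot\dim\D(\ell,\ell\lambda'),\qquad\lambda,\lambda'\in L^+,
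\end{equation}
and $\D(\ell,\ell\omega_i)=V(\ell\omega_i)$ for $\fsl_n$. For $\fsl_2$ we have by \cite{CV}, for all fusion parameters,
\begin{equation}\label{dim2}
\D(\ell,\ell a+r)\cong V(\ell)^{*a}*V(r),\qquad 0\le r\le\ell.
\end{equation}

\subsection{}\label{s23}
We recall the two sides of \eqref{iso}. The $t^N$--filtration is
$$T_j=(\g\otimes t^N\C[t])^j\,\D(\ell,\mu).$$
Let $\bU$ act on $\D(\ell,\mu)$ through $u\mapsto t^N$. Since $\g=[\g,\g]$, the space $T_j$ is obtained by applying to $v$ the elements of $\bU$ of $u$--degree $j$. So $\gr_{t^N}\D(\ell,\mu)=\bigoplus_jT_j/T_{j+1}$ is a $\bU$--module, in which $x\otimes t^au^b$ acts as $x\otimes t^{a+Nb}$ and raises $j$ by $b$.

Now let $\mathbf z=(z_1,\dots,z_N)$ have distinct entries. Let $x\otimes f(t,u)$ act on the $a$--th factor of $\bigotimes_a\D^u(\ell,\mu_a)$ as $x\otimes f(z_a,u)$. This module is generated by the product $v$ of the generators. Applying the elements of $t$--degree at most $j$ to $v$ gives an increasing filtration $(F_j)$, whose graded space is the fusion product.

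Both sides of \eqref{iso} are generated by their one--dimensional highest weight spaces. Hence any isomorphism between them respects the bi--gradings.

\subsection{}\label{s24}
Let $J$ be a set of simple roots forming a diagram of type $A$. Let $\mathfrak l\subset\g$ be the corresponding simple subalgebra and $d_J$ the common value of $d_\alpha$ for $\alpha\in J$.

\begin{lem}
If \eqref{iso} holds for $\g$, then it holds for $\mathfrak l$, the level $d_J\ell$ and the restrictions of the $\mu_a$.
\end{lem}
\begin{proof}
For a module $M$ of highest weight $\mu$, let $M_J$ be the sum of the weight spaces with weights in $\mu-\Z_+J$. An extremal vector of level $\ell$ is conjugate, under the affine Weyl group of $\mathfrak l$, to a highest weight vector for $\widehat{\mathfrak l}$ of level $d_J\ell$. Therefore $\D(\ell,\mu)_J=\bU(\mathfrak l[t])v$ is the Demazure module of level $d_J\ell$ for $\mathfrak l$.

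By the PBW theorem, $T_j$ and $F_j$ are spanned by vectors $xv$, where $x$ is a monomial of the appropriate degree in the elements $x_{-\beta}\otimes t^au^b$. The weight of $xv$ lies in $\mu-\Z_+J$ exactly when only roots of $\mathfrak l$ occur in $x$. So $M\mapsto M_J$ commutes with both constructions.
\end{proof}

\subsection{}\label{s25}
Let $H_d$ be the Hilbert scheme of subschemes $Z$ of length $d$ of the plane $\operatorname{Spec}\C[t,u]$. Let $\cA$ be the tautological bundle of algebras, with fibres $A=\cO_Z$. We call $Z$ curvilinear if $A$ is a product of algebras $\C[\tau]/(\tau^c)$. Let $H_{r,d}$ be the scheme of pairs $E\subset Z$ of lengths $r\le d$. The word \emph{punctual} means supported at one fixed point. We use the following results.
\begin{enumerate}
\item[(H1)] $H_d$ is smooth and irreducible of dimension $2d$ \cite{Fo}. Its punctual part is irreducible of dimension $d-1$ \cite{Br}. In particular, the non--curvilinear schemes form a subset of $H_d$ of codimension at least two.
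\item[(H2)] $H_{r,d}$ is irreducible of dimension $2d$ \cite{GRS}.
\item[(H3)] $H_{r,r+1}$ is smooth, and its punctual part has dimension $r$ \cite{Ch}.
\item[(H4)] The scheme of punctual quotients of $\C[t,u]^n$ of length $d$ is irreducible of dimension $nd-1$ \cite{EL}.
\item[(H5)] The reduced fibre product of $H_d$ and $(\C^2)^d$ over $S^d\C^2$ is finite and flat over $H_d$ \cite{H01}.
\end{enumerate}

Let $H_d^{\rm ci}$ be the open set of local complete intersections. On it, $\cA^\vee$ is locally isomorphic to $\cA$ as an $\cA$--module. For an ideal $J\subset A$, the annihilator $J^\perp$ is the orthogonal complement of $J$ under the resulting pairing. It varies algebraically with $(Z,J)$, and $A/J^\perp\cong J^*$.

\begin{lem}
Consider the scheme of chains $E'\subset E\subset Z$ of lengths $a\le r\le d$ with $Z\in H_d^{\rm ci}$. The chains with $Z$ reduced are dense in it. If $r-a\le1$, it is smooth of dimension $2d$.
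\end{lem}
\begin{proof}
The tangent space of $H_{r,d}$ at $(E,Z)$ is the fibre product of $\Hom(I_E,\cO_E)$ and $\Hom(I_Z,\cO_Z)$ over $\Hom(I_Z,\cO_E)$. As $I_Z/I_Z^2$ is free of rank two, the last space has dimension $2r$ and the second maps onto it. So the tangent space has dimension $2d$ and maps onto that of $H_r$. By (H2), the scheme $H_{r,d}$ is smooth at $(E,Z)$, and so is its projection to $H_r$.

The scheme of chains is therefore smooth over $H_{a,r}$, of relative dimension $2d-2r$. With (H1) and (H3) this gives the second claim. With (H2) it shows that the chains with $E$ reduced are dense. These are \'etale over the irreducible scheme $H_{r,d}$, which gives the first claim.
\end{proof}

\section{Filtrations and families of bi--graded modules}\label{sec3}

In this section we realize the two sides of \eqref{iso} as limits of one family along two curves.

\subsection{}\label{s31}
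Let $S$ be a smooth irreducible variety. A \emph{family} on $S$ is a quotient $\DD$ of $\bU\otimes\cO_S$ by a left ideal, which is coherent and torsion free over $\cO_S$. Its fibres $\DD_s$ are cyclic $\bU$--modules, with generator $v$. Their dimension is at least the rank of $\DD$, with equality exactly at the points where $\DD$ is locally free.

Suppose that cyclic modules $M_s$ form an algebraic vector bundle over a dense open set $S'\subset S$. Their \emph{closure} is the quotient of $\bU\otimes\cO_S$ by the sections $x$ with $x(s)v=0$ for all $s\in S'$. It is torsion free. A relation with regular coefficients that holds on $S'$ holds in every fibre of the closure.

For a curve $\gamma:\C\to S$ with coordinate $s$, let $\lim_\gamma\DD$ be the fibre at $0$ of $\gamma^*\DD$ modulo torsion. It is determined by the cyclic modules $\DD_{\gamma(s)}$ for $s\ne0$. It equals $\DD_{\gamma(0)}$ if $\DD$ is locally free at $\gamma(0)$.

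\begin{lem}\mbox{}
\begin{enumerate}
\item Suppose that for $s\ne0$ the fibre $\DD_{\gamma(s)}$ is $\D(\ell,\mu)$, with $u$ acting as $t^N/s$. Then $\lim_\gamma\DD=\gr_{t^N}\D(\ell,\mu)$.
\item Suppose that for $s\ne0$ the fibre is $\bigotimes_a\D^u(\ell,\mu_a)$, with $t$ acting as $sz_a$ on the $a$--th factor. Then $\lim_\gamma\DD$ is the fusion product with parameters $\mathbf z$.
\end{enumerate}
\end{lem}
\begin{proof}
The module $\gamma^*\DD$ modulo torsion is generated by $v$ over $\bU[s]$. It is the Rees module $\sum_j s^{-j}\C[s]\,T_j$ in the first case and $\sum_js^j\C[s]\,F_j$ in the second. Reduction modulo $s$ gives the associated graded modules.
\end{proof}

\subsection{}\label{s32}
The bi--grading is an action of $(\C^*)^2$ on $\bU$. Assume that this torus also acts on $S$ and that $\DD$ is equivariant. Let $\gamma_1,\gamma_2$ be equivariant curves with $\gamma_1(0)=\gamma_2(0)=o$, whose coordinates have the bi--degrees
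$$\delta_1=(N,-1),\qquad\delta_2=(1,0).$$
Assume that $\DD$ is locally free at $\gamma_i(s)$ for $s\neq0$. The \emph{total degree} of a bi--graded space is the sum of the bi--degrees of a homogeneous basis.

\begin{lem}
There are $c\in\Z^2$ and $e_1,e_2\ge0$ such that $\lim_{\gamma_i}\DD$ has total degree $c+e_i\delta_i$. For either $i$, we have $e_i=0$ if and only if $\DD$ is locally free at $o$. In particular, the two limits are isomorphic as bi--graded modules if and only if $\DD$ is locally free at $o$.
\end{lem}
\begin{proof}
Let $\rho$ be the rank of $\DD$. Since $S$ is smooth, $\Delta=(\bigwedge^\rho\DD)^{\vee\vee}$ is an equivariant line bundle. Let $c$ be the bi--degree of its fibre at $o$. The determinant of $\gamma_i^*\DD$ modulo torsion embeds into $\gamma_i^*\Delta$, with image $s^{e_i}\gamma_i^*\Delta$ for some $e_i\ge0$. This gives the total degrees.

We have $e_i=0$ if and only if $\bigwedge^\rho\DD\to\Delta$ is onto at $o$. This is the case if $\DD$ is locally free at $o$. Conversely, suppose that the wedge product of $\rho$ local sections generates $\Delta$. As $\DD$ is torsion free, Cramer's rule shows that they form a local basis. The last claim follows because $\delta_1$ and $\delta_2$ are linearly independent.
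\end{proof}

\subsection{}\label{s33}
We now prove the numerical criterion, together with a monotonicity property.

\begin{thm}
Let $\g$ be arbitrary and $\lambda,\lambda'\in L^+$.
\begin{enumerate}
\item The inequality \eqref{ineq} holds. For any fusion parameters, it is an equality if and only if \eqref{iso} holds with all $\mu_a=\ell\lambda$.
\item If \eqref{iso} holds with all $\mu_a=\ell(\lambda+\lambda')$, then it holds with all $\mu_a=\ell\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $S=\C^{N+2}$ have the coordinates $\epsilon,z_1,\dots,z_N,w$, of bi--degrees $(N,-1)$, $(1,0),\dots,(1,0)$ and $(0,1)$. Let $C_s$ be the curve $\prod_a(t-z_a)=\epsilon u$. For general $s$ it meets each of the lines $u=0$ and $u=w$ transversally in $N$ points. Place $\D(\ell,\ell\lambda)$ at each of the former points and $\D(\ell,\ell\lambda')$ at each of the latter. Let $\bU$ act on the tensor product through Taylor expansion along $C_s$, in the coordinates $u$ and $u-w$ respectively. These modules are cyclic. Let $\DD$ be their closure, which is equivariant.

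For large $c$, the action on $\DD$ factors through the finite $\cO_S$--algebra
$$\cO_S[t,u]\Big/\Big(\prod\nolimits_a(t-z_a)-\epsilon u,\ u^c(u-w)^c\Big).$$
Moreover $\mathfrak n^+[t,u]v=0$, and for all $f\in\C[t,u]$ we have
\begin{gather*}
(h\otimes f)v=\ell\big(\lambda(h)\tr_0f+\lambda'(h)\tr_wf\big)v,\\
\big(x_{-\beta}\otimes u^{\lambda(\beta^\vee)/d_\beta}(u-w)^{\lambda'(\beta^\vee)/d_\beta}f\big)v=0.
\end{gather*}
Here $\tr_0$ and $\tr_w$ are the traces over $C_s\cap\{u=0\}$ and $C_s\cap\{u=w\}$. Only finitely many weights occur in $\DD$, so it is coherent by the PBW theorem.

Suppose that $C_s$ is smooth, and let $a_p,b_p$ be the orders of $u$ and $u-w$ at $p\in C_s$. By Section~\ref{s22}, the fibre $\DD_s$ is a quotient of $\bigotimes_p\D(\ell,\ell a_p\lambda+\ell b_p\lambda')$. By \eqref{dim}, the dimension of this product is the rank of $\DD$. So $\DD_s$ equals the product, and $\DD$ is locally free at $s$.

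Consequently Lemmas~\ref{s31} and \ref{s32} apply to $\gamma_1(s)=(s,0,0)$ and $\gamma_2(s)=(0,s\mathbf z,0)$. The limits are the two sides of \eqref{iso} for $\mu_a=\ell(\lambda+\lambda')$. For $\lambda'=0$ their total $u$--degrees are the two sides of \eqref{ineq}, and the right one exceeds the left one by $e_1$. This proves (1).

Under the assumption of (2), $\DD$ is locally free at the origin. By openness and equivariance it is locally free at $(0,0,1)$. So its limits along $(s,0,1)$ and $(0,s\mathbf z,1)$ coincide. On these curves the action factors through
$$\g\otimes\C[t,u]/(u^c)\ \oplus\ \g\otimes\C[t,u]/((u-1)^c).$$
For $s\ne0$ each fibre is a tensor product of cyclic modules for the two summands. Each limit is therefore the tensor product of the limits of the two factors. By Lemma~\ref{s31}, the limits of the first factors are the two sides of \eqref{iso} for $\mu_a=\ell\lambda$. Both equal the submodule of $\DD_{(0,0,1)}$ generated by $v$ under the first summand.
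\end{proof}

\subsection{}\label{s34}
Let $\g=\fsl_n$ and $\mu=\ell\omega_i$. To a reduced $Z\in H_d$ attach the tensor product of the evaluation modules $V(\mu)$ at the points of $Z$. Let $\DD(\mu)$ be the closure on $H_d$. The action on it factors through $\g\otimes\cA$. We have $\mathfrak n^+[t,u]v=0$ and $(h\otimes f)v=\mu(h)\tr_{\cA}(f)v$, and $(x_{-\beta}\otimes f)v=0$ if $\mu(\beta^\vee)=0$.

As in Section~\ref{s33}, it follows that $\DD(\mu)$ is an equivariant family. It is locally free at every curvilinear $Z$, with fibre $\bigotimes_p\D(\ell,k_p\mu)$, where $k_p$ is the length of $Z$ at $p$.

Write $d=kN+j$ with $0\le j<N$, and choose $k_1,\dots,k_N\in\{k,k+1\}$ with sum $d$.

\begin{prop}
The isomorphism \eqref{iso} holds for $\mu_a=k_a\mu$ if and only if $\DD(\mu)$ is locally free at the point $Z_0$ with ideal $(t^N,t^ju^k,u^{k+1})$.
\end{prop}
\begin{proof}
For $s\ne0$ consider the curvilinear ideals
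$$\gamma_1(s)=(t^N-su,\ t^d),\qquad\gamma_2(s)=\bigcap\nolimits_a(t-sz_a,\ u^{k_a}).$$
The first contains $t^N-su$, $t^ju^k$ and $u^{k+1}$. The second contains $\prod_a(t-sz_a)$, $u^k\prod_{k_a=k+1}(t-sz_a)$ and $u^{k+1}$. Since $Z_0$ has length $d$, both curves tend to $Z_0$. Now apply Lemmas~\ref{s31} and \ref{s32}.
\end{proof}

\subsection{}\label{s35}
For multiples of $\omega_1$ there is a Schur--Weyl description in the spirit of \cite{FL04,KM}. Put $V=\C^n$ and $m=id$. For reduced $Z$, consider the functions on the set of $m$--tuples in which every point of $Z$ occurs exactly $i$ times. Let $\cQ_i$ be the torsion free quotient of $\cA^{\otimes m}$ that has these fibres over the reduced locus.

\begin{lem}
We have $\DD(i\omega_1)\cong(V^{\otimes m}\otimes\cQ_i)^{S_m}$.
\end{lem}
\begin{proof}
The right hand side is torsion free and has the required fibres over the reduced locus. It remains to show that $v=e_1^{\otimes m}\otimes1$ generates it. It is a quotient of $S^m(V\otimes\cA)$.

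A fibre $S^m(V\otimes A)$ is spanned by the powers $y^m$ for which the $e_1$--coordinate $f$ of $y$ is a unit, since such $y$ are dense. Such a $y$ is conjugate to $fe_1$ under $\exp(\mathfrak n^-\otimes A)$. So $S^m(e_1\otimes\cA)$ generates $S^m(V\otimes\cA)$. Its image is $\cQ_i^{S_m}v$. Finally, $\cQ_i^{S_m}$ is a finite birational extension of $\cO_{H_d}$, and hence equal to it.
\end{proof}

By (H5) the sheaf $\cQ_1$ is locally free. With Proposition~\ref{s34} this gives the following.

\begin{cor}
For $\fsl_n$ and $\ell=1$, the isomorphism \eqref{iso} holds for $\mu_a=k_a\omega_1$ whenever the $k_a$ differ by at most one.
\end{cor}

\section{The case $\fsl_2$ and Lagrangian submodules}\label{sec4}

In this section $\g=\fsl_2$, with positive root $\alpha$ and $h=\alpha^\vee$.

\subsection{}\label{s41}
If $m\le\ell N$, then \eqref{dim2} writes $\D(\ell,m)$ as a fusion product of $N$ modules $V(m_a)=\D^u(\ell,m_a)$ with $m_a\le\ell$. In this case $T_1=0$ and \eqref{iso} holds. So the first theorem of the introduction follows from the next one.

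\begin{thm}
Let $N\ge2$ and $m=m_1+\dots+m_N\ge\ell N$. For any fusion parameters, \eqref{iso} holds for $\mu_a=m_a$ if and only if the $m_a$ differ by at most one and at most one of them is not divisible by $\ell$.
\end{thm}

We first prove that the conditions are necessary. Since $m\ge\ell N$, the last two relations in Proposition~\ref{s22} involve only powers $t^p$ with $p\ge N$. So $\D(\ell,m)/T_1$ maps onto $V(n_1)*\dots*V(n_N)$ whenever $\sum_an_a=m$. By \eqref{iso} this quotient has dimension $\prod_a(m_a+1)$. Hence this product is maximal among all decompositions of $m$, and the $m_a$ differ by at most one.

By \eqref{dim2}, the dimension of $\D(\ell,\ell a+r)$ is $(\ell+1)^a(r+1)$ for $0\le r<\ell$. For $0<r,r'<\ell$ we have $(r+1)(r'+1)>r+r'+1$ and
$$(r+1)(r'+1)-(\ell+1)(r+r'-\ell+1)=(\ell-r)(\ell-r')>0.$$
Thus $\dim\D(\ell,m')\dim\D(\ell,m'')\ge\dim\D(\ell,m'+m'')$, with equality only if $\ell$ divides $m'$ or $m''$. Comparing the dimensions in \eqref{iso} gives the second condition.

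For $\ell=1$ the conditions are sufficient by Corollary~\ref{s35}. For $\ell\ge2$ they mean that, up to order,
\begin{equation}\label{pm}
(m_1,\dots,m_N)=(\ell k,\dots,\ell k,\ell k+r),\qquad k\ge1,\quad r\in\{-1,0,1\}.
\end{equation}
In the remaining subsections we construct a locally free family for these weights.

\subsection{}\label{s42}
Let $Z\in H_d^{\rm ci}$ and $A=\cO_Z$. A bilinear form $\phi$ on a pair of $A$--modules is \emph{balanced} if $\phi(fx,y)=\phi(x,fy)$ for all $f\in A$.

\begin{lem}
Let $J_1\subset J_2$ be ideals of $A$ with $\dim J_2/J_1\le1$. The space of balanced forms $J_1\times J_2\to\C$ that are symmetric on $J_1\times J_1$ has dimension $\dim J_1$.
\end{lem}
\begin{proof}
First let $J_1=J_2=J$ have dimension $r$. Then $J$ is the canonical module $\omega_E$ of a scheme $E\in H_r$, and we need $\dim S^2_{\cO_E}\omega_E=r$. We use the standard resolution of a symmetric square.

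On $H_r\times\C^2$ the universal canonical module $\omega$ is locally the cokernel of a map $G\to G'$ of free modules with $\operatorname{rk}G=\operatorname{rk}G'+1$, the transposed Hilbert--Burch matrix. The complex
$$0\to{\textstyle\bigwedge^2}G\to G\otimes G'\to S^2G'$$
has cokernel $S^2\omega$ and is exact away from the support of $\omega$. Its restriction to a plane $\{E\}\times\C^2$ has length two and is exact outside a finite set. By the acyclicity lemma \cite{PS} this restriction is a resolution. So $S^2\omega$ is flat over $H_r$. Its length is $r$ for reduced $E$, and hence for all $E$.

Now let $J_2=J_1\oplus\C e$. A form as in the lemma extends to a symmetric form $\phi$ on $J_2$, with $\phi(e,e)$ arbitrary. Every such extension is balanced. Indeed, the identity $\phi(fx,y)=\phi(x,fy)$ is known if $x$ or $y$ lies in $J_1$, and for $x=y=e$ it holds by symmetry. So the dimension is $\dim J_2-1$.
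\end{proof}

\subsection{}\label{s43}
Put $H=H_d^{\rm ci}$, and let $\cZ\to H$ be the universal subscheme. It is an open subset of $H_{1,d}$ and is smooth by Lemma~\ref{s25}.

We call a submodule $K\subset A^2=Ae_1\oplus Ae_2$ \emph{Lagrangian} if $\dim K=d$ and the determinant form vanishes on $K$. Let $\pi:\cX\to H$ be the relative Quot scheme of Lagrangian submodules. Let $f:\cY\to\cX$ be the scheme of pairs $K'\subset K$, where $K'$ is a submodule of codimension one. Both are projective over $H$.

Let $\cX^\circ\subset\cX$ be the open set where $K$ is a free direct summand. It is smooth over $H$, and its fibre $\mathbb P^1(A)$ is one orbit of $SL_2(A)$. It contains all fibres over reduced $Z$, and $f^{-1}(\cX^\circ)=\cX^\circ\times_H\cZ$.

\begin{prop}
The schemes $\cX$ and $\cY$ are smooth of dimension $3d$. The complements of $\cX^\circ$ and of $f^{-1}(\cX^\circ)$ have codimension at least two. The morphism $\pi$ is flat with integral fibres.
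\end{prop}
\begin{proof}
Let the diagonal torus $\C^*\subset SL_2$ act. The fixed points of $\cX$ are the submodules $K=Je_1\oplus J^\perp e_2$. Write $r=\dim A/J=\dim J^\perp$. At a fixed point of $\cY$, the submodule $K'$ arises by shrinking one of the two ideals. So the fixed schemes are disjoint unions of the smooth schemes of Lemma~\ref{s25}. They have dimension $2d$, and the points over reduced $Z$ are dense in them.

The tangent vectors of non--zero weight are vertical. For $\cX$ they are the symmetric $A$--linear maps $J\to A/J^\perp$ and $J^\perp\to A/J$. By Lemma~\ref{s42} these two weight spaces have the dimensions $d-r$ and $r$.

The dimensions are the same for $\cY$. For example, let $K'=J'e_1\oplus J^\perp e_2$. A map $J\to A/J^\perp$ determines the motion of $K'$ by restriction. In the other weight we get the maps $J^\perp\to A/J'$ whose composition with the projection to $A/J$ is symmetric. These are counted by Lemma~\ref{s42} for $J^\perp\subset J'^\perp$.

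At every fixed point the tangent space therefore has dimension $3d$. Every fixed point lies in the closure of the part over reduced $Z$, which has dimension $3d$. So the fixed points are smooth points. The singular locus is closed, $\C^*$--stable and proper over $H$, and hence empty.

Now use the Bia{\l}ynicki-Birula decomposition \cite{BB}, with the sign chosen so that a fixed point attracts an affine space of dimension $d-r$. The cells with $r=0$ lie over $\cX^\circ$. Fix $Z$ and let $r\ge1$. By (H1) the fixed locus in $\cX_Z$ has dimension at most $r-1$. Thus
\begin{equation}\label{bd}
\dim(\cX_Z\setminus\cX_Z^\circ)\le d-1.
\end{equation}
By (H1) and (H3) the fixed locus in $\cY_Z$ has dimension at most $r$, and it is finite for curvilinear $Z$. So $\cY_Z\setminus f^{-1}(\cX^\circ)$ has dimension at most $d$, and at most $d-1$ for curvilinear $Z$. Both complements are empty for reduced $Z$. Together with (H1) this proves the statement on codimensions.

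By \eqref{bd}, $\pi$ is a morphism of smooth varieties whose fibres have dimension $d$. Hence it is flat, with Cohen--Macaulay fibres of pure dimension $d$. Again by \eqref{bd}, the smooth irreducible open set $\cX_Z^\circ$ is dense in $\cX_Z$. So $\cX_Z$ is integral.
\end{proof}

\subsection{}\label{s44}
We denote the tautological bundles again by $K$ and $K'$, and put $\cL=\det(\cA^2/K)$.

\begin{prop}
Let $\ell\ge1$ and let $\mathcal G$ be one of $\cA$, $K$ and $\cA^2/K$. Then $R^i\pi_*(\mathcal G\otimes\cL^\ell)=0$ for $i>0$. The sheaf $\pi_*(\mathcal G\otimes\cL^\ell)$ commutes with base change and is a locally free $\cA$--module. Its rank is $(\ell+1)^{d-1}$ times $\ell+1$, $\ell$ and $\ell+2$ respectively.
\end{prop}
\begin{proof}
We work locally over $H$, so that line bundles coming from $H$ or $\cZ$ are trivial. The relative tangent bundle of $\cX^\circ$ is
$$\Hom_\cA(K,\cA^2/K)=(\cA^2/K)\otimes_\cA(\cA^2/K).$$
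By the multiplicativity of the norm of invertible $\cA$--modules, its determinant is $\cL^2$. Proposition~\ref{s43} now gives $\omega_\cX=\cL^{-2}$ and $\omega_\cY=f^*\cL^{-2}$.

We use the relative Kodaira theorem \cite[Section 1-2]{KMM}: for a projective morphism from a smooth variety, the canonical bundle twisted by a relatively ample line bundle has no higher direct images. As $\cL$ is ample over $H$, this gives the vanishing for $\mathcal G=\cA$.

On $\cY$ put $\mathcal N=K/K'$. Then
$$\mathcal N\otimes f^*\cL^\ell=\omega_\cY\otimes\big(f^*\cL^{\ell+1}\otimes\det(\cA^2/K')\big),$$
and the bundle in brackets is ample over $H$. So the left hand side has no higher direct images under $f$ or under $\pi f$. The natural map $K\to f_*\mathcal N$ is an isomorphism on $\cX^\circ$. Its source is locally free, its target is torsion free, and $\cX\setminus\cX^\circ$ has codimension at least two. Hence it is an isomorphism. The Leray spectral sequence gives the vanishing for $K$. The vanishing for $\cA^2/K$ follows from the long exact sequence.

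Since $\pi$ is flat, the direct images are locally free over $H$ and commute with base change. As sheaves on the smooth variety $\cZ$ they are maximal Cohen--Macaulay, and hence locally free. The ranks are computed over reduced $Z$. There $\cX_Z=(\mathbb P^1)^d$ and $\cL=\cO(1,\dots,1)$, and $K$ is the sum of the bundles $\cO(-1)$ of the factors.
\end{proof}

\subsection{}\label{s45}
We complete the proof of Theorem~\ref{s41} by treating the weights \eqref{pm}. Let $d=Nk$ and let $S=\C^{N+1}$ have the coordinates $\epsilon,z_1,\dots,z_N$. Put
$$\cO_C=\cO_S[t,u]\Big/\Big(\prod\nolimits_a(t-z_a)-\epsilon u\Big),\qquad \cA=\cO_C/(u^k),\qquad p=(z_N,0).$$
This defines a morphism $S\to H$, along which we pull back $\cX$. Let $\widehat K\subset\cO_C^2$ be the preimage of $K$, and put
$$\cK_{-1}=K,\qquad\cK_0=\cA,\qquad\cK_1=\widehat K/u^k\widehat K.$$
Multiplication by the non--zero divisor $u^k$ gives an exact sequence
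$$0\to\cA^2/K\to\cK_1\to K\to0.$$
By Proposition~\ref{s44}, the sheaf $\mathcal F=\pi_*(\cK_r\otimes\cL^\ell)$ is a locally free $\cA$--module that commutes with base change. So
$$\DD=(\mathcal F/\fm_p\mathcal F)^\vee$$
is a vector bundle on $S$. By \eqref{dim2} its rank is $\dim\D(\ell,\ell d+r)$. The group $SL_2(\cO_C/(u^{2k}))$ acts on it, and hence so does $\bU$.

Along the section $K=\cA e_1$, the bundle $\cK_r/\fm_p\cK_r$ has the basis $\{e_1\}$, $\{1\}$ or $\{e_1,u^ke_2\}$ for $r=-1$, $0$ or $1$. Trivialize $\cL$ along this section. Let $v\in\DD$ be evaluation on this section, followed by taking the coefficient of $e_1$, $1$ or $u^ke_2$ respectively. For $r=1$ let $v'$ be the coefficient of $e_1$. The action of the stabilizer of the section gives
$$(x_\alpha\otimes f)v=0,\qquad (h\otimes f)v=\big(\ell\tr_\cA f+rf(p)\big)v.$$
For $r\le0$ we have $(x_{-\alpha}\otimes u^kf)v=0$. For $r=1$ we have
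$$(x_{-\alpha}\otimes u^kf)v=-f(p)v',\qquad(x_{-\alpha}\otimes u^kf)v'=0.$$
Let $\delta$ span the line $\fm_p^\perp\subset A$. For $r=-1$ we have in addition $(x_{-\alpha}\otimes\delta)^\ell v=0$. Indeed, in this case the whole construction is pulled back from $\cZ$, so it suffices to check the relation for reduced $Z$. There $\delta$ is supported at $p$, and the tensor factor at $p$ is $V(\ell-1)$.

We claim that $v$ generates every fibre of $\DD$. Let $F=H^0(\cX_Z,\cK_r\otimes\cL^\ell)$, and suppose that all functionals in $\bU v$ vanish on $\phi\in F$. The space $\bU v$ is stable under the group, which is connected, and it contains $v'$ if $r=1$. So at every point of the orbit $\cX_Z^\circ$, the value of $\phi$ lies in $\fm_p$ times the fibre. Hence $\delta\phi$ vanishes on $\cX_Z^\circ$. Since $\cX_Z$ is integral, $\delta\phi=0$. As $F$ is a locally free $A$--module, we get $\phi\in\fm_pF$. This proves the claim, and $\DD$ is a locally free family.

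Let $s\neq0$. By the relations above and Section~\ref{s22}, the fibre at $(s,0)$ is a quotient of $\D(\ell,\ell d+r)$, with $u$ acting as $t^N/s$. Likewise the fibre at $(0,s\mathbf z)$ is a quotient of $\D^u(\ell,\ell k)^{\otimes(N-1)}\otimes\D^u(\ell,\ell k+r)$. Both surjections are isomorphisms, because the dimensions agree. By Lemma~\ref{s31}, both sides of \eqref{iso} are isomorphic to the fibre of $\DD$ at the origin. \qed

\begin{rem}
For $r=0$ this fibre is $H^0(\cX_Z,\cL^\ell)^*$, where $Z$ has the ideal $(t^N,u^k)$. So the exchange of $t$ and $u$ identifies $\gr_{t^N}\D(\ell,\ell Nk)$ with $\gr_{t^k}\D(\ell,\ell Nk)$.
\end{rem}

Theorem~\ref{s41} and Lemma~\ref{s24} have the following consequence in every type.

\begin{cor}
Let $\g$ be any simple Lie algebra and $N\ge2$. The isomorphism \eqref{iso} fails for the weights \eqref{KL} if some simple root $\alpha$ satisfies $\lambda(\alpha^\vee)>0$ and $\lambda^0(\alpha^\vee)\ge2$.
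\end{cor}

\section{Higher rank and Quot schemes}\label{sec5}

For $\fsl_3$ the analogue of $\pi$ has a fibre of excessive dimension. We show that this implies the third theorem of the introduction. Fix $N\ge19$ and $d=19N$, and let $Z_0\in H_d^{\rm ci}$ have the ideal $(t^N,u^{19})$.

\subsection{}\label{s51}
The key statement is the following.

\begin{thm}
Let $\g=\fsl_3$. There is an integer $\ell_0$ such that for all $\ell\ge\ell_0$ the sheaf $\DD(\ell\omega_1)^\vee$ is not locally free at $Z_0$.
\end{thm}

We first deduce the third theorem of the introduction. Suppose that \eqref{iso} holds in its case (1). Apply Lemma~\ref{s24} to the two ends of the single edge. We obtain \eqref{iso} for $\fsl_3$, the level $d_\alpha\ell$ and a co--weight $k\omega_1+k'\omega_2$ with $k\ge19$. By Theorem~\ref{s33}(2) it also holds for $19\omega_1$. By Proposition~\ref{s34} the sheaf $\DD(d_\alpha\ell\omega_1)$ is then locally free at $Z_0$, a contradiction.

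\subsection{}\label{s52}
Suppose that \eqref{iso} holds in case (2). By Theorem~\ref{s33}(2) and Proposition~\ref{s34}, the family $\DD(\omega_i)$ for $\fsl_n$ is locally free near $Z_0$. Put $m=id\le n$, and identify $\cA^\vee$ with $\cA$ near $Z_0$. Then $\cQ_i^\vee$ is a saturated subsheaf of $\cA^{\otimes m}$. So the $S_m$--alternating part $\mathcal W$ of $V^{\otimes m}\otimes\cQ_i^\vee$ is a saturated subsheaf of $\bigwedge^m(V\otimes\cA)$.

Over reduced $Z$ the fibre of $\mathcal W$ is $\bigotimes_{p\in Z}\bigwedge^iV$, and it is generated by the line $\bigwedge^m(\C^i\otimes A)$. This gives an embedding $\DD(\omega_i)\subset\mathcal W$ of sheaves of the same rank.

For $A=\C[\tau]/(\tau^c)$, the line $\bigwedge^{ic}(\C^i\otimes A)$ generates $\D(1,c\omega_i)$. To see this, embed $\bigwedge(V\otimes A)$ into the semi--infinite wedge space by wedging with $V\otimes\tau^c\C[\tau]$. The line becomes an extremal weight space of a level one module (see \cite[Chapter 14]{K90}). Therefore $\DD(\omega_i)$ is a subbundle of $\bigwedge^m(V\otimes\cA)$ at all curvilinear $Z$, and it equals $\mathcal W$ there.

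The locally free sheaf $\DD(\omega_i)$ thus agrees with the torsion free sheaf $\mathcal W$ outside codimension two. Hence they are equal. Since $n\ge m$, the sheaf $\cQ_i^\vee$ is the weight space of $\mathcal W$ of weight $(1^m,0^{n-m})$, so it is locally free. By Lemma~\ref{s35}, the sheaf $\DD(i\omega_1)^\vee$ for $\fsl_3$ is locally free at $Z_0$. As $i\ge\ell_0$, this contradicts Theorem~\ref{s51}.

\subsection{}\label{s53}
It remains to prove Theorem~\ref{s51}. Let $V=\C^3$, and consider the relative Quot scheme over $H_d$ of quotients $V^*\otimes A\to M$ of length $d$. Let $\Gamma^\circ$ be the open set where $M$ is cyclic, that is, $M\cong A$. It is smooth over $H_d$, and its fibre $\mathbb P^2(A)$ is one orbit of $SL_3(A)$, of dimension $2d$. Let $\Gamma$ be the closure of $\Gamma^\circ$. It is irreducible of dimension $4d$, and the line bundle $\cL=\det M$ is ample over $H_d$.

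\begin{lem}
The complement of $\Gamma^\circ$ in $\Gamma$ has codimension at least two.
\end{lem}
\begin{proof}
By continuity, $M$ and $Z$ have the same support cycle at every point of $\Gamma$. By (H1) and (H4), a support point of multiplicity $c$ contributes at most $2+(c-1)+(3c-1)=4c$ parameters to the pair $(Z,M)$. It suffices to show that it contributes at most $4c-2$ if $M$ is not cyclic there.

If $Z$ is not curvilinear at the point, the irreducibility in (H1) and (H4) gives the bound $2+(c-2)+(3c-2)=4c-2$. If $Z$ is curvilinear there, then $M$ is locally a quotient of $\C[\tau]^3$ with elementary divisors $\nu_1\ge\nu_2\ge\nu_3$, where $\nu_1\le c-1$. These quotients form an orbit of dimension $2(\nu_1-\nu_3)$ in the affine Grassmannian. This gives the bound $2+(c-1)+(2c-2)\le4c-2$.
\end{proof}

\subsection{}\label{s54}
The next proof uses ideals lying between two powers of the maximal ideal. They are a well--known source of large families; see \cite{GGGL} for nested Hilbert schemes.

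\begin{lem}
We have $\dim\Gamma_{Z_0}\ge2d+2$.
\end{lem}
\begin{proof}
Let $\fm=(t,u)$, and let $B_j$ be the space of forms of degree $j$. Take a subspace $W\subset B_j$ of dimension $x$ with $\dim B_1W=2x$. This is a non--empty open condition if $2x\le j+2$. Take also a linear map $W\to B_{j+1}/B_1W$. Its graph, together with $B_1W$ and $\fm^{j+2}$, spans an ideal between $\fm^{j+2}$ and $\fm^j$. These ideals have colength $\binom{j+3}2-3x$, and they form a family of dimension
$$x(j+1-x)+x(j+2-2x).$$

For $(j,x)=(17,7)$ we get a $112$--dimensional family of schemes $E$ of length $169$. For $(j,x)=(15,5)$ we get a $90$--dimensional family of schemes $E'$ of length $138$. Any two such schemes satisfy
$$I_{Z_0}\subset\fm^{19}\subset I_E\subset\fm^{17}\subset I_{E'}.$$
So there is a $202$--dimensional family of chains $E'\subset E\subset Z_0$.

To a chain of these lengths with $Z$ reduced, attach the point $\xi\in\Gamma_Z=(\mathbb P^2)^Z$ that equals $e_1$ on $Z\setminus E$, $e_2$ on $E'$ and $e_3$ on $E\setminus E'$. In terms of ideals of $A$, the kernel of the corresponding quotient is $I_E^\perp\oplus I_{E'}\oplus I_{E\setminus E'}$. Let $\Phi\subset\Gamma$ be the closure of the set of these points.

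By Lemma~\ref{s25}, every chain $E'\subset E\subset Z_0$ is a limit of reduced chains. By properness, $\Phi_{Z_0}$ contains a point whose kernel has the first two summands $I_E^\perp$ and $I_{E'}$. These summands determine the chain. Hence $\Phi_{Z_0}$ has an irreducible component $\Phi'$ of dimension at least $202$.

Choose a diagonal subgroup $\C^*\subset SL_3$ for which the points $e_1,e_2,e_3\in\mathbb P^2$ attract cells of dimensions $2,1,0$. It fixes $\Phi$ pointwise, and each $\xi$ attracts a cell of dimension
$$2(d-169)+138=2d-200.$$
Let $\Omega\subset\Gamma$ be a $\C^*$--stable affine open set that meets $\Phi'$. The points having a limit in $\Omega$ form a closed subset $\Omega^+$. Taking the limit is a morphism $\rho:\Omega^+\to\Omega^{\C^*}$ over $H_d$. The function $y\mapsto\dim_y\rho^{-1}(y)$ is upper semicontinuous, so it is at least $2d-200$ on all of $\Phi\cap\Omega$. Thus $\rho^{-1}(\Phi'\cap\Omega)\subset\Gamma_{Z_0}$ has dimension at least $202+2d-200$.
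\end{proof}

\subsection{}\label{s55}
We can now prove Theorem~\ref{s51}. Let $\pi:\widetilde\Gamma\to H_d$ be the normalization of $\Gamma$ with its projection, and put $\mathcal R_\ell=\pi_*\cL^\ell$. By Lemma~\ref{s53}, this is also the direct image of $\cL^\ell$ from $\Gamma^\circ$.

We claim that $\mathcal R_\ell\cong\DD(\ell\omega_1)^\vee$ near $Z_0$. Let $\sigma$ be the section of $\Gamma^\circ$ given by $e_1$, and trivialize $\sigma^*\cL$ near $Z_0$. Evaluation along $\sigma$ is a functional $v$ on $\mathcal R_\ell$. Over reduced $Z$ it is the highest weight vector of
$$H^0\big((\mathbb P^2)^Z,\cO(\ell,\dots,\ell)\big)^*=\bigotimes\nolimits_{p\in Z}V(\ell\omega_1).$$
So $v$ generates a copy of $\DD(\ell\omega_1)$ in $\mathcal R_\ell^\vee$. This gives an injection $\mathcal R_\ell\to\DD(\ell\omega_1)^\vee$, which is bijective over the reduced locus.

A local section of $\DD(\ell\omega_1)^\vee$ is thus a rational section $\phi$ of $\cL^\ell$ on $\Gamma^\circ$, regular over the reduced locus, all of whose $\bU$--derivatives are regular along $\sigma$. Suppose that $\phi$ has a pole of order $e>0$ along the preimage of a prime divisor $\{g=0\}$. For general $Z$ on this divisor, $g^e\phi$ restricts to a non--zero section on $\Gamma_Z^\circ$ all of whose $\bU$--derivatives vanish at $\sigma(Z)$. This is impossible, since $\Gamma^\circ_Z$ is a connected homogeneous space. So $\phi$ is regular, and the claim follows.

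The rank of $\mathcal R_\ell$ is $\binom{\ell+2}2^d$, a polynomial in $\ell$ of degree $2d$. By Serre vanishing, for large $\ell$ the fibre of $\mathcal R_\ell$ at $Z_0$ maps onto $H^0(\widetilde\Gamma_{Z_0},\cL^\ell)$. By Lemma~\ref{s54}, the dimension of this space is eventually a polynomial in $\ell$ of degree at least $2d+2$. For all large $\ell$ the dimension of the fibre therefore exceeds the rank. \qed

\begin{rem}
The argument does not locate the $u$--degree in which the two sides of \eqref{iso} differ. In particular, it does not contradict the statements on truncated Weyl modules that are deduced from \eqref{iso} in \cite{KL}, although that deduction is no longer available. In higher rank it also leaves open small $N$ and small weights, such as $\lambda=\theta$. Any given case with $\lambda^0=0$ can be decided by \eqref{ineq}.
\end{rem}

\end{document}
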